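\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[The growth hypothesis in converse theorems]{The growth hypothesis in converse theorems and the absence of remainders for Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the growth hypothesis cannot be removed from the converse theorems of Hamburger, Weil, and Cogdell and Piatetski-Shapiro, even for Euler products. In the first two cases we find the critical growth, which is $\exp\exp(\pi|t|)$. We also prove that an Euler product, Riemann's functional equation and the Riemann hypothesis together imply no remainder in the prime number theorem.
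\end{abstract}

\maketitle

\section{Introduction}

The oldest converse theorem for $L$-functions is due to Hamburger \cite{hamburger}. With the usual notation $s=\sigma+it$, it reads as follows.

\begin{theorem}\label{thHam}
Let $F(s)=\sum c(n)n^{-s}$ converge absolutely for $\sigma>1$. Suppose that $(s-1)F(s)$ extends to an entire function of finite order and that
\begin{equation}\label{eqFE}
\pi^{-s/2}\Gamma(s/2)F(s)=\pi^{-(1-s)/2}\Gamma((1-s)/2)F(1-s).
\end{equation}
Then $F=c(1)\zeta$.
\end{theorem}

Its descendants include the theorems of Weil \cite{weil} and of Cogdell and Piatetski-Shapiro \cite{cps}, which recognize automorphic forms from the functional equations of their twists; see \cite{perelli} for a survey. Each of them contains a growth hypothesis, usually stated as boundedness in vertical strips. Verifying it can be a substantial task \cite{gs}. We are not aware of any earlier work that decides whether it is needed.

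The same issue arises in Tauberian theory. Bounds on the analytic continuation of a Mellin transform give remainders in the Wiener-Ikehara theorem (see \cite{debruyne}). Answering a question of M\"uger \cite{muger}, Debruyne and Vindas \cite{dv} showed that continuation to a half-plane without bounds gives none. Entire continuation does not help either, as was shown by Broucke, Debruyne and Vindas \cite{bdv} and by Callewaert, Neyt and Vindas \cite{cnv}; the latter paper also repairs a step in \cite{dv}. These counterexamples have no arithmetic structure. One might therefore hope that an Euler product and a functional equation supply the missing bounds by themselves.

We prove here that they do not, and we determine how much growth information has to be added. For a meromorphic function $F$ with finitely many poles, put
\[
\omega(F)=\limsup_{|t|\to\infty}\frac{1}{|t|}\log\log\Big(3+\max_{-1\le\sigma\le2}|F(\sigma+it)|\Big).
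\]
By the Phragm\'en-Lindel\"of principle, the theorems of Hamburger and Weil remain true under the hypothesis $\omega<\pi$. In Section \ref{secHW} we show that both are false for $\omega=\pi$. In particular, there are continuum many solutions of \eqref{eqFE} of the form
\begin{equation}\label{eqF}
F(s)=\prod_p\,(1-p^{-s})^{-1}(1-e_pp^{-s})^{-1},\qquad e_p=\pm1,
\end{equation}
with $(s-1)F(s)$ entire. There are also non-modular Euler products with integer coefficients that obey the Hasse bound and whose twists are entire and satisfy the same functional equations as those of a given elliptic curve.

Section \ref{secRem} returns to remainders. We show that the gamma factor and the non-trivial zeros of a function \eqref{eqF} can be prescribed at will, while its prime number theorem has an error term that decays as slowly as we please. In Section \ref{secGLn} we construct, for every $n\ge3$, a non-automorphic representation of $\GL_n$ over $\mathbb{Q}$ that meets every hypothesis of the converse theorem except boundedness in vertical strips. We do not determine the critical growth in that case.

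Two earlier lines of work are close to ours. Gauthier and Zeron \cite{gz} and Gauthier and Xarles \cite{gx} used complex approximation to perturb $L$-functions while keeping the functional equation, but their perturbations are not required to be Dirichlet series. On the other hand, Seip \cite{seip}, Bochkov and Romanov \cite{br}, Bochkov \cite{bochkov} and Andersson \cite{andersson} constructed Euler products with prescribed zeros and poles, but with no functional equation. Andersson reaches the whole plane, and he credits Nazarov with the first entire zero-free example. From \cite{andersson} we borrow the use of Arakelian's theorem and the idea of matching many moments on short intervals. We also mention Knopp's examples \cite{knopp}, which concern other side conditions in Theorem \ref{thHam}.

Approximating a model function by primes leaves an entire error, and this error destroys the functional equation. Our main new tool cancels its asymmetric part exactly, by a small correction that involves only larger primes. The correction is then approximated in its turn, and the process converges. Feeding rounding errors forward in this way is reminiscent of sigma-delta quantization \cite{dd}.

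\section{Some lemmas}

We write $f^*(s)=\overline{f(1-\bar s)}$ and $f^\dagger(s)=\overline{f(\bar s)}$, and we call $f$ \emph{symmetric} if $f^*=f$. A functional equation of the form $\Lambda=\varepsilon\Lambda^*$ is preserved when $\Lambda$ is multiplied by a symmetric function. All measures are complex measures on $[0,\infty)$, finite on bounded sets, and we identify a function $g$ with $g(u)\dd u$. We put
\[
\hat\mu(s)=\int_{[0,\infty)}e^{-(s-1)u}\dd\mu(u),\qquad \|g\|=8\sup_{u\ge0}\,(1+u)^2|g(u)|.
\]
The factor $8$ ensures that $\|g*h\|\le\|g\|\,\|h\|$. If $R$ is supported in $[0,b]$ and has total variation $V$, then $\|R*g\|\le(1+b)^2V\|g\|$. If in addition $R$ is supported in an interval of length $l$ and annihilates the polynomials of degree at most $K$, Taylor's formula gives
\begin{equation}\label{eqTaylor}
|\hat R(s)|\le Ve^{b/2}\min\Big\{1,\frac{(l|s-1|)^{K+1}}{(K+1)!}\Big\},\qquad\sigma\ge\tfrac12 .
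\end{equation}

We first need a symmetric function that is very large on the critical line and small to the right of the critical strip. Entire functions that are bounded outside a strip go back to Mittag-Leffler. What matters here is the combination of symmetry with the support of $w$.

\begin{lemma}\label{lemW}
There are an entire function $W=W^*=W^\dagger$ and a real function $w$ supported on $[1,\infty)$, with $\|w\|\le1/2$, such that $W(s)=\hat w(s)$ for $\sigma\ge1$ and
\[
W(\tfrac12+it)\ge\exp(e^{|t|}),\qquad |W(s)|\le\exp(C_0e^{\pi|t|})\quad\text{for all }s .
\]
\end{lemma}

\begin{proof}
On the plane slit along $(-\infty,-1]$ and $[1,\infty)$, let $v=\sqrt{1-u^2}$ with $\Re v>0$, and set
\[
\Psi(u)=e^{13v}(1+v)^{-2-v/\pi},\qquad W(s)=\frac1{128}\int_{-\infty}^{\infty}\Psi(iy)e^{-iy(s-1/2)}\dd y .
\]
The function $\Psi(iy)$ is positive and even, and for $u=iy$ we have
\[
\Psi(iy)e^{|ty|}\le(1+v)^{-2}\exp\big(v(13+|t|-\pi^{-1}\log v)\big)\le(1+v)^{-2}\exp(e^{\pi(13+|t|)}).
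\]
Hence $W$ is entire, has both symmetries, and obeys the upper bound. If $t\ge0$ and $e^t\le y\le e^t+1$, then $\log(1+v)\le t+\log4$, $v/\pi\le y$ and $t\le e^t\le v$. Thus $\Psi(iy)e^{ty}\ge e^{7v}\ge128\exp(e^t)$, which gives the lower bound.

Next, $|\Im v|\le|\Re u|$ on the slit plane. Indeed, $\Re v\,\Im v=-\Re u\,\Im u$, so the opposite inequality would force $|\Re v|\le|\Im u|$ and $\Re(u^2+v^2)<0$. Since $|\arg(1+v)|\le\pi/2$, we obtain
\[
|\Psi(u)|\le|1+v|^{-2}\exp\big(\Re v\,(13-\pi^{-1}\log|1+v|)+|\Re u|/2\big).
\]
For real $s>1$ we may therefore fold the imaginary axis onto the slit $[1,\infty)$. This yields $W=\hat w$, where $w(u)=e^{-u/2}\,\Im\Psi(u+i0)/64$ for $u\ge1$. On the slit $\Re v=0$ and $|1+v|=u$. Hence $|w(u)|\le1/(64u^2)$ and $\|w\|\le1/2$.
\end{proof}

The next lemma restores symmetry by a correction that is supported as far out as we wish.

\begin{lemma}\label{lemSym}
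Let $f$ be entire, let $m\ge1$ be an integer, and suppose that
\[
\mathcal N=\int_{-\infty}^\infty|f(\tfrac12+it)|\,W(\tfrac12+it)^{-m}\dd t<\infty .
\]
There is a function $q$ supported on $[m,\infty)$, with $\|q\|\le10\cdot2^{-m}\mathcal N$, such that $f+\hat q$ extends from $\sigma\ge1$ to a symmetric entire function $T$. For $\sigma\ge1/2$ we have, with absolute constants,
\begin{equation}\label{eqT}
|T(s)|\ll\sup_{|z-s|\le1,\ \Re z\ge1/2}|f(z)|+\mathcal N\exp(C_1me^{\pi|t|}).
\end{equation}
Replacing $f$ by $f^\dagger$ replaces $q$ by $\bar q$.
\end{lemma}

\begin{proof}
Let $v(y)$ be the imaginary part of $f/W^m$ at $1/2+iy$. For $\sigma>1/2$ put
\[
\Phi(s)=\frac i\pi\int_{-\infty}^\infty\frac{v(y)\dd y}{s-1/2-iy},\qquad T=f-W^m\Phi .
\]
Since $\Im\Phi$ is the Poisson integral of $v$, the imaginary part of $f/W^m-\Phi$ tends to $0$ at the critical line, where $W$ is positive. By the reflection principle, $T$ extends to a symmetric entire function.

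We have $\Phi=\hat k$ with $k(u)=(i/\pi)e^{-u/2}\int v(y)e^{iyu}\dd y$, and $\|k\|\le10\mathcal N$. Thus $q=-w^{*m}*k$ has the stated support and norm, and it behaves as claimed under conjugation.

Finally, $|\Phi(z)|\le\mathcal N/(\Re z-1/2)$. Let $B_1$ and $B_2$ be the two terms on the right of \eqref{eqT}, with $C_1=e^\pi C_0$. By symmetry, $|T(z)|\le B_1+B_2/|\Re z-1/2|$ on the whole disc $|z-s|\le1$. Averaging the subharmonic function $|T|^{1/2}$ over this disc proves \eqref{eqT}.
\end{proof}

We shall use this in two ways. The first introduces no zeros, and the second gives slower growth.

\begin{lemma}\label{lemCor}
Let $R$ be a measure supported in $[0,b]$ with total variation $V$. Apply Lemma \ref{lemSym} to one of the following functions $f$, and define $S$ accordingly:
\[
\mathrm{(I)}\quad f=\hat R,\quad S=e^T;\qquad\qquad\mathrm{(II)}\quad f=e^{\hat R}-1,\quad S=1+T .
\]
If $B=20\cdot2^{-m}\mathcal Ne^{(1+b)^2V}\le1$, then $S=\exp(\hat R+\hat q)$ on $\sigma\ge1$, where $q$ is supported on $[m,\infty)$ and $\|q\|\le B$. The construction commutes with complex conjugation. For fixed $R$, we have $B\to0$ as $m\to\infty$.
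\end{lemma}

\begin{proof}
Let $q_0$ be the function given by Lemma \ref{lemSym}. In case (I) take $q=q_0$. In case (II) we have $S=e^{\hat R}(1+\hat h)$, where $h=\sum_{j\ge0}(-R)^{*j}*q_0/j!$ and $\|h\|\le B/2$. Take $q=\sum_{j\ge1}(-1)^{j-1}h^{*j}/j$. The last assertion holds because $f$ is bounded on the critical line.
\end{proof}

Our last lemma, a symmetric variant of \cite[Lemma 1]{andersson}, is needed only in Section \ref{secRem}.

\begin{lemma}\label{lemAra}
Let $H=H^\dagger$ be holomorphic in a neighborhood of $\sigma\ge1$. There are a symmetric entire function $E$ and a real function $g$ with $\|g\|<\infty$ such that $H=E+\hat g$ for $\sigma>1$.
\end{lemma}

\begin{proof}
Let $a>1/2$ and $X=\{\sigma\ge a\}\cup\{\sigma\le1-a\}$. The complement of $X$ in the Riemann sphere is connected and locally connected at $\infty$. By Arakelian's theorem \cite[Chap.~IV]{gaier}, every function holomorphic near $X$ is a uniform limit on $X$ of entire functions. Given $\phi$ holomorphic near $\sigma\ge a$, extend $\phi$ and $\ell(s)=-4\log s$ symmetrically to $X$. Choose entire functions with $|E_1-\ell|\le1$ and $|E_2-\phi e^{-E_1}|\le1$ on $X$. The mean of $E_2e^{E_1}$ and $(E_2e^{E_1})^*$ is then a symmetric entire function that equals $\phi+O(|s|^{-4})$ for $\sigma\ge a$.

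Apply this to $H''$ with $a=1$ and integrate twice. We get $H=E_3+G+l$, where $E_3$ is symmetric and entire, $l$ is a polynomial of degree at most one, and $G,G',G''\ll|s|^{-2}$ for $\sigma\ge1$. Apply it again to $l$ with $a=3/4$ and use Cauchy's estimates. Altogether $H=E+G_1$, with $E$ symmetric and entire and $G_1,G_1',G_1''\ll|s|^{-2}$ for $\sigma\ge1$. Averaging with $E^\dagger$, we may assume $E=E^\dagger$. Now take $g(u)=(2\pi)^{-1}\int G_1(1+it)e^{itu}\dd t$.
\end{proof}

\section{Euler products with prescribed twists}

Our main theorem says that a choice between two Euler factors at each prime is enough to obtain the functional equations of all character twists simultaneously. Below, $\chi$ runs over the primitive Dirichlet characters, including the trivial character $\one$.

Fix $d\ge1$, $\beta\in\mathbb R$ and $\delta>0$. For each prime $p$ let two real polynomials
\[
P_p^\pm(X)=\prod_{j=1}^d(1-\alpha_{p,j}^\pm X)=1-a_p^\pm X+\cdots,\qquad|\alpha^\pm_{p,j}|\le1,
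\]
be given, with $a_p^-\le\beta-\delta$ and $a_p^+\ge\beta+\delta$ for all large $p$. A sequence of signs $\e=(e_p)$ determines the Euler products
\[
L_\e(s,\chi)=\prod_pP_p^{e_p}(\chi(p)p^{-s})^{-1}=\exp\hat\mu_\chi(s),\qquad\sigma>1,
\]
where $\mu_\chi$ has mass $\chi(p)^k\sum_j(\alpha_{p,j}^{e_p})^k/(kp^k)$ at $k\log p$.

Put $\beta_\one=\beta$ and $\beta_\chi=0$ for $\chi\ne\one$. We call a family of measures $\nu_\chi$ a \emph{model} if $\nu_{\bar\chi}=\overline{\nu_\chi}$ and there are locally integrable functions $g_\chi$ on $[1,\infty)$, with $g_{\bar\chi}=\overline{g_\chi}$, that have the following two properties.
\begin{itemize}
\item[(a)] $\sum_\chi|g_\chi(u)|\le\delta/(2u)$ for all large $u$.
\item[(b)] For each $\chi$ there is $c>0$ such that, for all $J=[v,v+\eta)$ with $v\ge1$ and $0<\eta\le1$,
\[
|\nu_\chi|(J)\ll_\chi\eta+e^{-c\sqrt v},\qquad\nu_\chi(J)=\int_J\Big(\frac{\beta_\chi}u+g_\chi(u)\Big)\dd u+O_\chi(e^{-c\sqrt v}).
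\]
\end{itemize}

\begin{theorem}\label{thMain}
Let $(\nu_\chi)$ be a model, and let the signs be prescribed on a set of primes $\mathcal P_0$ with counting function $O(\sqrt x)$. The remaining signs can be chosen so that, for every $\chi$,
\[
L_\e(s,\chi)=S_\chi(s)\exp\hat\nu_\chi(s),\qquad\sigma>1,
\]
with $S_\chi$ a symmetric entire function, and so that
\begin{equation}\label{eqClose}
(\mu_\chi-\nu_\chi)([u,v))\ll_\chi u^{-2},\qquad1\le u<v\le u+1 .
\end{equation}
Moreover, we can arrange either one of the following:
\begin{itemize}
\item[(I)] no $S_\chi$ has a zero;
\item[(II)] $\log|S_\chi(s)|\le C_\chi(1+|t|)^6e^{\pi|t|}$ for $-1\le\sigma\le2$ and every $\chi$.
\end{itemize}
\end{theorem}

\begin{proof}
We always use the case of Lemma \ref{lemCor} that bears the same label as the desired alternative. Unless otherwise indicated, implied constants depend only on $d,\beta,\delta$ and $\mathcal P_0$. The integer $m_0$ will be sufficiently large.

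\emph{Step 1: the scales.} For $m\ge m_0$ put
\[
I_m=[m,m+1),\qquad K=K_m=\lceil\exp(m^{1/3})\rceil,\qquad\eta=K^{-5},
\]
and divide $I_m$ into half-open \emph{cells} of length $\eta$. Choose moduli $Q_m\le m$, with $Q_m\mid Q_{m+1}$, such that every positive integer divides some $Q_m$. Let $\mathcal X_m$ consist of the $\chi$ whose conductor divides $Q_m$, and let $m_\chi$ be the first $m$ with $\chi\in\mathcal X_m$. We let $Q_m$ grow so slowly that, for all cells $J\subset I_m$, all $\chi\in\mathcal X_m$ and all $a$ coprime to $Q_m$,
\begin{gather}
|\nu_\chi|(J)\le m\eta,\qquad\Big|\nu_\chi(J)-\int_J\Big(\frac{\beta_\chi}u+g_\chi\Big)\dd u\Big|\le\eta^2,\label{eqNu}\\
\Big|\sum_{p\in\mathcal P(J,a)}\frac1p-\ell_J\Big|\le\eta^2,\qquad\text{where }\ \ell_J=\frac1{\varphi(Q_m)}\int_J\frac{\dd u}u\ge\frac\eta{2m^2}.\label{eqPNT}
\end{gather}
Here $\mathcal P(J,a)$ is the set of primes $p\notin\mathcal P_0$ with $\log p\in J$ and $p\equiv a\bmod Q_m$. Such a choice is possible because $\eta=e^{-o(\sqrt m)}$. Indeed, for a fixed modulus these inequalities hold for all large $m$, by (b) and the prime number theorem for progressions with its classical error term.

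The free signs with $\log p<m_0$ are chosen arbitrarily, and the cells are then treated from left to right. Along the way we construct, for each $\chi$, the terms of a function
\[
h_\chi=q_\chi+\sum_{m\ge m_\chi}\Big(q_{\chi,m}+\sum_{J\subset I_m}\kappa_{\chi,J}\Big).
\]
They will be supported as follows: $q_\chi$ on $[m_\chi,\infty)$, $q_{\chi,m}$ on $[m+1,\infty)$, and $\kappa_{\chi,J}$ on the unit interval immediately following $J$. Consequently $h_\chi$ is already known on a cell when we arrive at it. All objects attached to $\bar\chi$ will be the conjugates of those attached to $\chi$. We shall maintain the bounds
\begin{equation}\label{eqInv}
\sum_\chi\|q_\chi\|\le\delta,\qquad\|q_{\chi,m}\|\le e^{-K_m/2},\qquad\sum_{J\subset I_m}\sup|\kappa_{\chi,J}|\ll\frac m{K_m}.
\end{equation}
Since $|\mathcal X_m|\le m$, they imply, for $u\in I_m$,
\begin{equation}\label{eqBudget}
u\sum_{\chi\in\mathcal X_m}|h_\chi(u)|\le\frac\delta{32}+\sum_{j\ge m_0}je^{-K_j/2}+O\Big(\frac{m^3}{K_{m-1}}\Big)\le\frac\delta4 .
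\end{equation}

On reaching $m_\chi$, let $R_\chi$ be the restriction of $\mu_\chi-\nu_\chi$ to $[0,m_\chi)$. Lemma \ref{lemCor}, with a sufficiently large exponent, provides $q_\chi$ such that $S_{\chi,0}=\exp(\hat R_\chi+\hat q_\chi)$ is symmetric and entire. Since $\|q_\chi\|$ can be made as small as we like, the first bound in \eqref{eqInv} can be met.

\emph{Step 2: a single cell.} Let $J=[v-\eta,v)\subset I_m$ be the current cell. For $a$ coprime to $Q_m$, the number
\[
b_a=\frac1{\varphi(Q_m)}\sum_{\chi\in\mathcal X_m}\bar\chi(a)\int_J\Big(\frac{\beta_\chi}u+g_\chi+h_\chi\Big)\dd u
\]
is real, and $|b_a-\beta\ell_J|\le3\delta\ell_J/4$ by (a) and \eqref{eqBudget}. By \eqref{eqPNT}, the sum $\sum_{p\in\mathcal P(J,a)}a_p^{e_p}/p$ is larger than $b_a$ if all signs are $+$, and smaller than $b_a$ if all signs are $-$. Changing one sign at a time, we make it equal to $b_a+O(e^{-m})$.

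The higher prime powers and the primes in $\mathcal P_0$ contribute $O(e^{-m/2})$ to $|\mu_\chi|(J)$, and trivially $|\mu_\chi|(J)\ll\eta$. For $\chi\in\mathcal X_m$ let $r_{\chi,J}$ be the restriction of $\mu_\chi-\nu_\chi-h_\chi$ to $J$. The orthogonality of characters and \eqref{eqNu} give
\begin{equation}\label{eqr}
|r_{\chi,J}(J)|\le2\eta^2,\qquad|r_{\chi,J}|(J)\ll m\eta .
\end{equation}

We now carry this error forward. Let $\phi_0,\dots,\phi_K$ be the orthonormal Legendre polynomials of $[v,v+1]$, and define on that interval
\[
\kappa_{\chi,J}=-\sum_{j=0}^K\phi_j\int_J\phi_j\dd r_{\chi,J}.
\]
Then $r_{\chi,J}+\kappa_{\chi,J}$ annihilates the polynomials of degree at most $K$. On $[v,v+1]$ we have $|\phi_j|\le\sqrt{2K+1}$, and hence $|\phi_j^{(k)}|\le(2K^2)^k\sqrt{2K+1}$ by Markov's inequality \cite[Chap.~5]{be}. Expanding at $v$, we find $\phi_j(u)-\phi_j(v)\ll K^{5/2}\eta$ for $u\in J$. By \eqref{eqr}, $\int\phi_j\dd r_{\chi,J}\ll mK^{5/2}\eta^2$, so that $\kappa_{\chi,J}\ll mK^4\eta^2$. There are $1/\eta=K^5$ cells in $I_m$, and the third bound in \eqref{eqInv} follows.

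\emph{Step 3: restoring the symmetry.} When all cells of $I_m$ have been treated, put
\[
R_{\chi,m}=\sum_{J\subset I_m}(r_{\chi,J}+\kappa_{\chi,J}),\qquad\chi\in\mathcal X_m .
\]
This measure is supported in $[m,m+2]$, has total variation $O(m)$, and annihilates the polynomials of degree at most $K$. By \eqref{eqTaylor}, either of the functions $f$ in Lemma \ref{lemCor} satisfies, for $\sigma\ge1/2$,
\begin{equation}\label{eqf}
|f(s)|\le\exp(e^m),\qquad\text{and}\qquad|f(s)|\le e^{-K}\ \text{ if }|s-1|\le K/20 .
\end{equation}
We apply Lemma \ref{lemCor} with exponent $m+1$. Lemma \ref{lemW} gives
\[
\mathcal N\ll e^{-K}+\exp(e^m)\int_{K/21}^\infty\exp(-e^t)\dd t\ll e^{-K},
\]
so that $B\le e^{O(m^3)-K}\le e^{-K/2}$. We obtain a function $q_{\chi,m}$ satisfying \eqref{eqInv} and a symmetric entire function $S_{\chi,m}=\exp(\hat R_{\chi,m}+\hat q_{\chi,m})$. It equals $e^{T_{\chi,m}}$ in case (I) and $1+T_{\chi,m}$ in case (II). This completes the recursion.

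\emph{Step 4: convergence and growth.} On $[m_\chi,\infty)$ we have $\mu_\chi-\nu_\chi=h_\chi+\sum_Jr_{\chi,J}$. Together with \eqref{eqInv} and \eqref{eqr}, this proves \eqref{eqClose}. It also shows that
\[
\mu_\chi-\nu_\chi=R_\chi+q_\chi+\sum_{m\ge m_\chi}(R_{\chi,m}+q_{\chi,m}),
\]
and the corresponding series of transforms converges absolutely for $\sigma>1$. Hence $S_\chi=S_{\chi,0}\prod_{m\ge m_\chi}S_{\chi,m}$ in that half-plane. By \eqref{eqT} and \eqref{eqf},
\begin{equation}\label{eqTm}
T_{\chi,m}(s)\ll\exp\big(-K_m+C_1(m+1)e^{\pi|t|}\big)\qquad\text{if }\sigma\ge\tfrac12\text{ and }|s-1|+1\le K_m/20 .
\end{equation}
By symmetry, $\sum_m|T_{\chi,m}|$ therefore converges uniformly on compact subsets of $\mathbb C$. Thus $S_\chi$ is symmetric and entire, and in case (I) it has no zeros.

In case (II), let $1/2\le\sigma\le2$ and let $|t|$ be large. If $K_m>e^{4|t|}$, then \eqref{eqTm} gives $T_{\chi,m}(s)\ll e^{-K_m/2}$, so these factors have a bounded product. The remaining indices satisfy $m\le(4|t|)^3$. For them, the supremum in \eqref{eqT} is at most $\exp(e^{|t|})$. Indeed, the second bound in \eqref{eqf} applies unless $K_m<20(|t|+3)$, and in that event $m\le|t|$ and the first bound suffices. Hence $\log(1+|T_{\chi,m}(s)|)\ll me^{\pi|t|}$. Likewise $\log|S_{\chi,0}(s)|\le C_\chi e^{\pi|t|}$. Summing over $m$ and using the symmetry, we obtain (II).
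\end{proof}

\section{The theorems of Hamburger and Weil}\label{secHW}

We can now give the sharp form of Theorem \ref{thHam}.

\begin{theorem}\label{thHamSharp}
In Theorem \ref{thHam}, the hypothesis of finite order may be replaced by $\omega(F)<\pi$. On the other hand, there are continuum many Euler products \eqref{eqF} such that $(s-1)F(s)$ is entire, \eqref{eqFE} holds, and $\omega(F)=\pi$. They can be chosen so that, for every primitive $\chi\ne\one$, the twist of $F$ by $\chi$ is entire and satisfies the functional equation of $L(s,\chi)$.
\end{theorem}

\begin{proof}
Suppose that $\omega(F)<\pi$, and choose $0<\epsilon<1$ with $\omega(F)<\pi/(1+2\epsilon)$. The entire function $s(s-1)\pi^{-s/2}\Gamma(s/2)F(s)$ is bounded on the lines $\sigma=1+\epsilon$ and $\sigma=-\epsilon$. By the Phragm\'en-Lindel\"of principle it is bounded between them. Hence $(s-1)F(s)$ has finite order, and Theorem \ref{thHam} applies.

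For the counterexamples take $P_p^\pm(X)=(1-X)(1\mp X)$ and $\beta=\delta=1$, and define $\nu_\chi$ by $\hat\nu_\chi(s)=\log L(s,\chi)$. By the prime number theorem for progressions, this is a model with $g_\chi=0$. Theorem \ref{thMain}(II) gives $L_\e(s,\chi)=S_\chi(s)L(s,\chi)$. All the asserted continuations and functional equations follow, and $F=L_\e(\cdot,\one)$ has $\omega(F)\le\pi$. The coefficients of $F$ at the primes are $0$ or $2$, so $F\ne\zeta$, and the first part forces $\omega(F)=\pi$. Taking $\mathcal P_0$ infinite, we obtain continuum many examples.
\end{proof}

Next we recall Weil's theorem \cite{weil}. Let $k\ge2$ be even, $N\ge1$ and $\varepsilon=\pm1$. Let $\sum c(n)n^{-s}$ have real coefficients and converge absolutely for $\sigma>1$. For a primitive character $\chi$ of conductor $r$, with Gauss sum $G(\chi)$, put
\[
L_c(s,\chi)=\sum_{n\ge1}\frac{c(n)\chi(n)}{n^s},\qquad\Lambda(s,\chi)=\Big(\frac{r\sqrt N}{2\pi}\Big)^s\,\Gamma\Big(s+\frac{k-1}2\Big)L_c(s,\chi).
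\]

\begin{theorem}\label{thWeil}
Suppose that, whenever $(r,N)=1$, the function $\Lambda(s,\chi)$ is entire, is bounded in vertical strips, and satisfies
\[
\Lambda(s,\chi)=\varepsilon\chi(N)\,\frac{G(\chi)^2}r\,\Lambda(1-s,\bar\chi).
\]
Then $\sum c(n)n^{(k-1)/2}e^{2\pi inz}$ is a cusp form of weight $k$ for $\Gamma_0(N)$.
\end{theorem}

The critical growth is the same as before.

\begin{theorem}\label{thWeilSharp}
In Theorem \ref{thWeil}, boundedness in vertical strips may be replaced by $\omega(L_c(\cdot,\chi))<\pi$, but not by $\omega(L_c(\cdot,\chi))\le\pi$. More precisely, let $f$ be a newform of weight $k$ for $\Gamma_0(N)$ with root number $\varepsilon$. There are continuum many non-modular Euler products that satisfy the latter hypotheses, have the same factors as $L(s,f)$ at $p\mid N$, and have factors
\[
\big(1-c(p)p^{-s}+p^{-2s}\big)^{-1},\qquad c(p)\,p^{(k-1)/2}=\pm\lfloor p^{(k-1)/2}\rfloor,\qquad\text{at }p\nmid N .
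\]
\end{theorem}

\begin{proof}
The first assertion follows from the Phragm\'en-Lindel\"of argument above. For the second, let $P_p^\pm$ be the polynomials indicated in the statement, with $P_p^+=P_p^-$ for $p\mid N$, and take $\beta=0$ and $\delta=1/2$. Let $c_f(n)$ be the coefficients of $L(s,f)$ in the present normalization, and define $\nu_\chi$ by $\hat\nu_\chi(s)=\log\sum c_f(n)\chi(n)n^{-s}$. We have Deligne's bound $|c_f(p)|\le2$ and the prime number theorem for cusp forms \cite[Chap.~5]{ik}, which gives
\[
\sum_{p\le x}c_f(p)\chi(p)\log p\ll_{f,\chi}x\exp(-c_1\sqrt{\log x})
\]
for some $c_1=c_1(f,\chi)>0$. Hence $(\nu_\chi)$ is a model with $g_\chi=0$.

The twists of $f$ satisfy the hypotheses of Theorem \ref{thWeil}. Theorem \ref{thMain}(II), with $\mathcal P_0$ infinite, thus yields continuum many Euler products with the required analytic properties. For each of them all the numbers $c(n)n^{(k-1)/2}$ are integers. A finite-dimensional space of cusp forms contains only countably many forms with integer coefficients, so continuum many of our examples are not modular.
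\end{proof}

\section{Absence of remainders in the prime number theorem}\label{secRem}

If $F$ has the form \eqref{eqF}, then $-F'/F$ has non-negative coefficients, with summatory function
\[
\psi_F(x)=\sum_{p^k\le x}(1+e_p^k)\log p .
\]
When $F$ has a simple pole at $s=1$ and no zeros on $\sigma=1$, the Wiener-Ikehara theorem gives $\psi_F(x)=x+o(x)$. We show that neither a functional equation nor full knowledge of the zeros improves on this.

\begin{theorem}\label{thRem}
Let $\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+b_j)$ with $Q,\lambda_j>0$ and $b_j\ge0$. Let $Z$ be a multiset in $0<\sigma<1$ that is locally finite in $\mathbb C$, is invariant under $s\mapsto\bar s$ and $s\mapsto1-s$, and has even multiplicity at $1/2$. Let $\rho$ be a positive function tending to $0$. There is an Euler product \eqref{eqF} such that $\Lambda(s)=s(s-1)\gamma(s)F(s)$ is entire, $\Lambda(s)=\Lambda(1-s)$, the multiset of zeros of $\Lambda$ is exactly $Z$, and
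\[
\limsup_{x\to\infty}\frac{|\psi_F(x)-x|}{x\rho(x)}=\infty .
\]
\end{theorem}

\begin{proof}
By \cite[Thm.~1.2]{cnv}, there is $\tau\in C^1[0,\infty)$ with $\tau'(u)=o(1)$ whose Laplace transform is entire and for which
\[
\limsup_{u\to\infty}\frac{|\tau(u)|}{\rho(e^u)+1/(1+u)}=\infty .
\]
Passing to the real or imaginary part, we may assume that $\tau$ is real. The Ingham-Karamata theorem gives $\tau(u)=o(1)$. Put $g_0(u)=(\tau(u)+\tau'(u))/u$ for $u\ge1$ and $g_0(u)=0$ otherwise. The derivative of $\hat g_0$ extends to an entire function, and hence so does $\hat g_0$.

Take a real Weierstrass product $D$ in the variable $(s-1/2)^2$ that has zeros $Z$ and is positive on $[1,\infty)$. Lemma \ref{lemAra} gives
\[
\log\frac{D(s)}{s^2\gamma(s)}=E(s)+\hat g_0(s)+\hat g_1(s),\qquad\sigma>1,
\]
where $E$ is symmetric and entire, and $g_1$ is real with $\|g_1\|<\infty$. Let $\nu_\one$ have density $(1-e^{-u})/u+g_0(u)+g_1(u)$, and let $\nu_\chi=0$ for $\chi\ne\one$. This is a model for $P_p^\pm(X)=(1-X)(1\mp X)$ and $\beta=\delta=1$. Since the transform of $(1-e^{-u})/u$ is $\log(s/(s-1))$, we have
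\[
\exp\hat\nu_\one(s)=\frac{D(s)e^{-E(s)}}{s(s-1)\gamma(s)} .
\]
Theorem \ref{thMain}(I) provides $F=L_\e(\cdot,\one)$ with $\Lambda=De^{-E}S_\one$. This function is entire and symmetric, and its zeros are $Z$. Since $F$ has real coefficients, $\Lambda(s)=\Lambda(1-s)$.

Finally, \eqref{eqClose} and integration by parts on unit intervals yield
\[
\psi_F(e^U)=\int_{[0,U]}ue^u\dd\mu_\one(u)=\int_0^Uue^u\dd\nu_\one(u)+O\Big(\frac{e^U}U\Big)=e^U\Big(1+\tau(U)+O\Big(\frac1U\Big)\Big).
\]
The result follows from the choice of $\tau$.
\end{proof}

With $\gamma(s)=\pi^{-s/2}\Gamma(s/2)$, we may give $F$ exactly the zeros of $\zeta$, or zeros on the critical line only, or no non-trivial zeros at all. Note also that \eqref{eqF} is the zeta function of a system of Beurling primes. By Landau's theorem (see \cite{dz}), an estimate $\sum_{n\le x}c(n)=ax+O(x^\theta)$ for its coefficients, with $a>0$ and $\theta<1$, would imply $\psi_F(x)=x+O(x/\log x)$. Taking $\rho(x)=1/\log x$, we see that the power saving conjectured in \cite{muger} fails even for these Euler products.

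\section{The converse theorem for $\GL_n$}\label{secGLn}

We start from the theorem of Cogdell and Piatetski-Shapiro \cite{cps}. All adelic representations are over $\mathbb Q$ and all $L$-functions in this section are completed. We refer to \cite{cogdell} for the standard facts on Rankin-Selberg convolutions.

\begin{theorem}\label{thCPS}
Let $\Pi$ be an irreducible admissible representation of $\GL_n(\mathbb A)$ whose central character is trivial on $\mathbb Q^\times$ and whose Euler product converges in a half-plane. Suppose that, for every cuspidal automorphic representation $\tau$ of $\GL_r(\mathbb A)$ with $r<n$, the functions $L(s,\Pi\times\tau)$ and $L(s,\tilde\Pi\times\tilde\tau)$ are entire, are bounded in vertical strips, and satisfy
\[
L(s,\Pi\times\tau)=\varepsilon(s,\Pi\times\tau)L(1-s,\tilde\Pi\times\tilde\tau).
\]
Then $\Pi$ is cuspidal automorphic.
\end{theorem}

Theorem \ref{thWeilSharp} deals with degree two in classical language. In higher degree we have the following result.

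\begin{theorem}\label{thGLn}
For every $n\ge3$ there are continuum many unitary generic representations $\Pi$ of $\GL_n(\mathbb A)$ that are not automorphic and satisfy all hypotheses of Theorem \ref{thCPS} except boundedness in vertical strips.
\end{theorem}

Let $\mathcal T$ be a set of representatives for the unitary cuspidal representations of $\GL_r(\mathbb A)$, $r<n$, modulo twists by $|\det|^{it}$. This set is countable, and it suffices to consider $\tau\in\mathcal T$. Let $a_\tau(p^k)$ be the sum of the $k$th powers of the local roots of $L(s,\tau)$ at $p$. The Ramanujan conjecture is not available for $\tau$, and we use three results in its place.
\begin{itemize}
\item[(A)] The local roots have modulus at most $p^\theta$, where $\theta=1/2-1/(n^2+1)$ \cite{lrs,ms}.
\item[(B)] For $\tau,\tau'\in\mathcal T$ and every $A>0$, Harcos and Thorner \cite{ht} proved that
\[
\sum_{p^k\le x}a_\tau(p^k)\overline{a_{\tau'}(p^k)}\log p=1_{\tau=\tau'}\,x+O_{\tau,\tau',A}\big(x(\log x)^{-A}\big).
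\]
Their theorem concerns the coefficients of $-L'/L(s,\tau\times\tilde\tau')$. These differ from the ones above only at ramified primes, whose contribution is $O(x^{2\theta}\log x)$.
\item[(C)] For each $k\ge2$, the series $\sum_p|a_\tau(p^k)|^2(\log p)^2p^{-k}$ converges. This is Hypothesis H of Rudnick and Sarnak, proved by Jiang \cite{jiang}.
\end{itemize}

Recall that $I_m=[m,m+1)$. For a finite family $A=(A_\tau)$ of polynomials of degree at most $m$, we write
\begin{gather*}
A[p]=\sum_\tau A_\tau(\log p)a_\tau(p),\qquad|A|_\infty=\max_\tau\sup_{I_m}|A_\tau|,\\
\langle A,B\rangle=\sum_{\log p\in I_m}\frac{A[p]\overline{B[p]}}p .
\end{gather*}

\begin{lemma}\label{lemGram}
Fix a finite subset of $\mathcal T$ and $\epsilon>0$. If $m$ is large, then $|A|_\infty^2\le e^{\epsilon m}\langle A,A\rangle$ for all families $A$ indexed by this subset.
\end{lemma}

\begin{proof}
By (C), and by (A) for large $k$,
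\[
\delta_m=\frac1m+\sum_\tau\sum_{k\ge2}\ \sum_{k\log p\in I_m}\frac{|a_\tau(p^k)|^2\log p}{p^k}\longrightarrow0 .
\]
Divide $I_m$ into intervals of length $m^{-4}$. Discard those that contribute more than $\delta_m^{1/2}m^{-4}$ to the triple sum. Discard also those within distance $m^{-2}$ of a zero of some $A_\tau\not\equiv0$. The total length discarded is $o(1)$, uniformly in $A$. On a remaining interval $J$, partial summation from (B) and the Cauchy-Schwarz inequality give
\[
\sum_{\log p\in J}a_\tau(p)\overline{a_{\tau'}(p)}\,\frac{\log p}p=(1_{\tau=\tau'}+o(1))\,m^{-4}.
\]
Moreover $|A_\tau'|\le m^3|A_\tau|$ on $J$, so $A_\tau(u)=(1+O(1/m))A_\tau(v)$ for $u,v\in J$. It follows that $\langle A,A\rangle\gg m^{-5}\sum_\tau|A_\tau(v)|^2$ for every point $v$ that was not discarded. By the Remez inequality \cite[Chap.~5]{be}, some such $v$ satisfies $\max_\tau|A_\tau(v)|\ge e^{-o(m)}|A|_\infty$.
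\end{proof}

\begin{proof}[Proof of Theorem \ref{thGLn}]
Let $\Pi_0$ be the $(n-1)$st symmetric power of Ramanujan's $\Delta$. It is cuspidal \cite{nt}, so it satisfies the hypotheses of Theorem \ref{thCPS}. Its Euler polynomials $P_p(X)=1+\dots+c_pX^n$ have all their roots on the unit circle. Put $\lambda=(1/2-\theta)/2$, and fix a prime $p_0$ with $p_0^{\lambda/8}\ge2$.

\emph{Step 1: the local perturbation.} For $p\ge p_0$ and complex numbers $|y_p|\le2^{-n-1}$, we replace $P_p$ by
\[
P_p'(X)=P_p(X)-y_pX-c_p\bar y_pX^{n-1}.
\]
For $|X|\le1/2$ we have $|P_p'/P_p-1|\le2^n|y_p|\le1/2$. Hence $P_p'$ has no root in this disc, and
\[
\log\frac{P_p(X)}{P_p'(X)}=\sum_{k\ge1}d(p^k)X^k,\qquad d(p)=y_p,\qquad d(p^k)\ll_n2^k|y_p| .
\]
The roots of $P_p'$ are stable under $X\mapsto1/\bar X$ and lie in $1/2<|X|<2$. Thus $P_p'$ is the Euler polynomial of an irreducible, unitary, generic, unramified principal series $\Pi_p$. Let $\Pi$ have these components for $p\ge p_0$ and agree with $\Pi_0$ elsewhere. The leading coefficient $c_p$ is unchanged, so $\Pi$ has the same central character as $\Pi_0$, and $\varepsilon(s,\Pi\times\tau)=\varepsilon(s,\Pi_0\times\tau)$. By unitarity, $L(s,\tilde\Pi\times\tilde\tau)=\overline{L(\bar s,\Pi\times\tau)}$.

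Let $\mu_\tau$ have mass $d(p^k)a_\tau(p^k)p^{-k(1/2+\lambda)}$ at the point $2\lambda k\log p$. For large $\sigma$,
\[
\hat\mu_\tau(s)=\log\frac{L(z,\Pi\times\tau)}{L(z,\Pi_0\times\tau)},\qquad z=\tfrac12+2\lambda(s-\tfrac12).
\]
The continuations and functional equations will therefore follow if every $\hat\mu_\tau$ extends to a symmetric entire function.

\emph{Step 2: the scales.} We choose $y_{p_0}$ freely and put $y_p=0$ for the other primes with $\log p<m_0$, where $m_0$ is large. We shall maintain the bounds
\begin{equation}\label{eqy}
|y_p|\le2^{-n-1},\qquad\sum_{\log p\in I_m}|y_p|^2\le e^{5\lambda m/2}.
\end{equation}
Let $J_m=2\lambda I_m$, and let $\mu_\tau'$ be the part of $\mu_\tau$ with $k\ge2$. Its restriction to $J_m$ involves only primes $p\le e^{(m+1)/2}$, each of them at most once. Since $2^k\le p^{k\lambda/8}$, the Cauchy-Schwarz inequality, (B) and \eqref{eqy} give
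\[
|\mu_\tau'|(J_m)\ll_\tau e^{\lambda m/8}\,e^{5\lambda m/8}\,e^{m/2}\,e^{-(1/2+\lambda)m}=e^{-\lambda m/4}.
\]
We can thus choose in advance increasing sets $\mathcal T_m$, $m\ge m_0$, that exhaust $\mathcal T$ and have at most $m$ elements, so that Lemma \ref{lemGram} holds for $\mathcal T_m$ with $\epsilon=\lambda/4$ and
\[
|\mu_\tau'|(J_m)\le1,\qquad\sum_{\log p\in I_m}\frac{|a_\tau(p)|^2}p\le1\qquad\text{for }\tau\in\mathcal T_m .
\]

Let $m_\tau$ be the first $m$ with $\tau\in\mathcal T_m$. As in the proof of Theorem \ref{thMain}, we build a function $h_\tau=q_\tau+\sum_{m\ge m_\tau}q_{\tau,m}$, now with $\int|h_\tau|\le1$. On reaching $m_\tau$, let $R_\tau$ be the restriction of $\mu_\tau$ to $[0,2\lambda m_\tau)$. Lemma \ref{lemSym} provides $q_\tau$ supported on $[m_\tau,\infty)$, with $\int|q_\tau|\le1/2$, such that $\hat R_\tau+\hat q_\tau$ is symmetric and entire.

\emph{Step 3: the recursion.} At stage $m$, both $h_\tau$ and $\mu_\tau'$ are known on $J_m$. On families indexed by $\mathcal T_m$, consider the functional
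\[
\ell(A)=\sum_{\tau\in\mathcal T_m}\int_{J_m}A_\tau\Big(\frac u{2\lambda}\Big)\dd(h_\tau-\mu_\tau')(u),\qquad|\ell(A)|\le2m|A|_\infty .
\]
By Lemma \ref{lemGram}, $\langle\cdot,\cdot\rangle$ is an inner product, and $\ell=\langle\cdot,B\rangle$ for a family $B$ with
\[
\langle B,B\rangle\le4m^2e^{\lambda m/4},\qquad|B|_\infty\le2me^{\lambda m/4}.
\]
Define $y_p=p^{\lambda-1/2}\overline{B[p]}$ for $\log p\in I_m$. Then $\sum|y_p|^2\le e^{2\lambda(m+1)}\langle B,B\rangle$, while (A) gives $|y_p|\le2nm^2e^{\lambda m/4}p^{-\lambda}$. Hence \eqref{eqy} persists.

For $\tau\in\mathcal T_m$, let $R_{\tau,m}$ be the restriction of $\mu_\tau-h_\tau$ to $J_m$. The identity $\ell=\langle\cdot,B\rangle$ says precisely that each $R_{\tau,m}$ annihilates the polynomials of degree at most $m$. Its total variation is at most $2+\langle B,B\rangle^{1/2}\le e^m$. By \eqref{eqTaylor},
\[
\hat R_{\tau,m}(s)\ll\frac{e^{2m}|s-1|^{m+1}}{m!},\qquad\sigma\ge\tfrac12 .
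\]
Apply Lemma \ref{lemSym} to $\hat R_{\tau,m}$ with exponent $m+1$. By Lemma \ref{lemW}, $\mathcal N\ll e^{2m}/m!$. We obtain $q_{\tau,m}$ supported on $[m+1,\infty)$, hence to the right of $J_m$, with $\|q_{\tau,m}\|\ll e^{2m}/m!$. The bound $\int|h_\tau|\le1$ is thus maintained if $m_0$ is large.

By \eqref{eqT}, the symmetric entire functions $T_{\tau,m}=\hat R_{\tau,m}+\hat q_{\tau,m}$ are $O(C^m/m!)$ on each compact set, with $C$ depending on the set. For large $\sigma$ we have
\[
\hat\mu_\tau=\hat R_\tau+\hat q_\tau+\sum_{m\ge m_\tau}T_{\tau,m},
\]
so $\hat\mu_\tau$ extends to a symmetric entire function, as required.

Finally, different values of $y_{p_0}$ give non-isomorphic representations $\Pi$, all with the same archimedean component. By Harish-Chandra's finiteness theorem \cite{bj}, only countably many of them can be automorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andersson} J.~Andersson, \emph{Mittag-Leffler type theorems for Helson zeta-functions,} arXiv:2408.15713.

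\bibitem{bochkov} I.~Bochkov, \emph{Helson zeta functions for characters with finitely many values,} arXiv:2207.08659.

\bibitem{br} I.~Bochkov, R.~Romanov, \emph{On zeroes and poles of Helson zeta functions,} J. Funct. Anal. \textbf{282} (2022), 109398.

\bibitem{bj} A.~Borel, H.~Jacquet, \emph{Automorphic forms and automorphic representations,} Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 189--207.

\bibitem{be} P.~Borwein, T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities,} Springer-Verlag, New York, 1995.

\bibitem{bdv} F.~Broucke, G.~Debruyne, J.~Vindas, \emph{On the absence of remainders in the Wiener-Ikehara and Ingham-Karamata theorems: a constructive approach,} Proc. Amer. Math. Soc. \textbf{149} (2021), 1053--1060.

\bibitem{cnv} M.~Callewaert, L.~Neyt, J.~Vindas, \emph{On a space of functions with entire Laplace transforms and its connection with the optimality of the Ingham-Karamata theorem,} arXiv:2407.15547.

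\bibitem{cogdell} J.~W.~Cogdell, \emph{Lectures on $L$-functions, converse theorems, and functoriality for $\GL_n$,} in: Lectures on automorphic $L$-functions, Fields Inst. Monogr. \textbf{20}, Amer. Math. Soc., 2004, 1--96.

\bibitem{cps} J.~W.~Cogdell, I.~I.~Piatetski-Shapiro, \emph{Converse theorems for $\GL_n$,} Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 157--214.

\bibitem{dd} I.~Daubechies, R.~DeVore, \emph{Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order,} Ann. of Math. \textbf{158} (2003), 679--710.

\bibitem{debruyne} G.~Debruyne, \emph{A general quantified Wiener-Ikehara theorem,} arXiv:2610.31016.

\bibitem{dv} G.~Debruyne, J.~Vindas, \emph{Note on the absence of remainders in the Wiener-Ikehara theorem,} Proc. Amer. Math. Soc. \textbf{146} (2018), 5097--5103.

\bibitem{dz} H.~G.~Diamond, W.-B.~Zhang, \emph{Beurling generalized numbers,} Amer. Math. Soc., Providence, RI, 2016.

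\bibitem{gaier} D.~Gaier, \emph{Lectures on complex approximation,} Birkh\"auser, Boston, 1987.

\bibitem{gx} P.~M.~Gauthier, X.~Xarles, \emph{Perturbations of $L$-functions with or without non-trivial zeros off the critical line,} arXiv:0911.5135.

\bibitem{gz} P.~M.~Gauthier, E.~S.~Zeron, \emph{Small perturbations of the Riemann zeta function and their zeros,} Comput. Methods Funct. Theory \textbf{4} (2004), 143--150.

\bibitem{gs} S.~Gelbart, F.~Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips,} J. Amer. Math. Soc. \textbf{14} (2001), 79--107.

\bibitem{hamburger} H.~Hamburger, \emph{\"Uber die Riemannsche Funktionalgleichung der $\zeta$-Funktion,} Math. Z. \textbf{10} (1921), 240--254.

\bibitem{ht} G.~Harcos, J.~Thorner, \emph{A new zero-free region for Rankin-Selberg $L$-functions,} J. Reine Angew. Math. \textbf{822} (2025), 179--201.

\bibitem{ik} H.~Iwaniec, E.~Kowalski, \emph{Analytic number theory,} Amer. Math. Soc., Providence, RI, 2004.

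\bibitem{jiang} Y.~Jiang, \emph{On Hypothesis H of Rudnick and Sarnak,} arXiv:2507.20653.

\bibitem{knopp} M.~I.~Knopp, \emph{On Dirichlet series satisfying Riemann's functional equation,} Invent. Math. \textbf{117} (1994), 361--372.

\bibitem{lrs} W.~Luo, Z.~Rudnick, P.~Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$,} Proc. Sympos. Pure Math. \textbf{66}, Part 2, Amer. Math. Soc., 1999, 301--310.

\bibitem{muger} M.~M\"uger, \emph{On Ikehara type Tauberian theorems with $O(x^\gamma)$ remainders,} Abh. Math. Semin. Univ. Hambg. \textbf{88} (2018), 209--216.

\bibitem{ms} W.~M\"uller, B.~Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$,} Geom. Funct. Anal. \textbf{14} (2004), 58--93.

\bibitem{nt} J.~Newton, J.~A.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms,} Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 1--116.

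\bibitem{perelli} A.~Perelli, \emph{Converse theorems: from the Riemann zeta function to the Selberg class,} arXiv:1605.02354.

\bibitem{seip} K.~Seip, \emph{Universality and distribution of zeros and poles of some zeta functions,} J. Anal. Math. \textbf{141} (2020), 331--381.

\bibitem{weil} A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen,} Math. Ann. \textbf{168} (1967), 149--156.

\end{thebibliography}
\end{document}
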